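# Sampling versus Gelfand widths beyond Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumayer and Ullrich proved that $g_m\le\frac{m+1}{m-n+1}\,c_n$ for the linear sampling widths and Gelfand widths, in the uniform norm, of every reproducing kernel Hilbert space with bounded kernel. We show that this is the case $p=2$ of an inequality for all quotients of subspaces of $L_p$. The new inequality has optimal order whenever $m=O(n)$. We also determine which Banach spaces satisfy the Hilbert space inequality up to a constant: they are exactly the weak Hilbert spaces. Finally, for every $p\ne2$, no polynomial amount of oversampling gives a constant factor in $L_p$. All results also hold for reduced basis selection.

## 1. Introduction

Scalars are $\mathbb K=\mathbb R$ or $\mathbb C$, and $B_X$ is the closed unit ball of $X$. A *function space* is a Banach space $F$ of functions on a set $D$ that embeds continuously into the bounded functions $B(D)$.

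The linear sampling width $g_m(F)$ is the infimal worst-case uniform error on $B_F$ of linear methods using $m$ function values. The Gelfand width $c_n(F)$ is the corresponding error of arbitrary methods using $n$ bounded linear functionals. For a nonempty bounded subset $A$ of a Banach space $X$, put
$$
\tau_m(A)=\inf_{a_1,\dots,a_m\in A}\ \sup_{a\in A}\operatorname{dist}(a,\operatorname{span}\{a_1,\dots,a_m\}),\qquad
d_n(A)=\inf_{\dim V\le n}\ \sup_{a\in A}\operatorname{dist}(a,V).
$$

Let $R_{m,n}(X)$ be the least constant such that $\tau_m(A)\le R_{m,n}(X)\,d_n(A)$ for all such $A$. Let $S_{m,n}(X)$ be the least constant such that $g_m(F)\le S_{m,n}(X)\,c_n(F)$ for all function spaces $F$ isometric to $X$. We write $\Lambda_{m,n}(X)$ in statements that hold for each of these two constants. Both are nonincreasing in $m$. Throughout,
$$
m\ge n\ge1,\qquad N=m+1,\qquad k=m-n+1 .
$$

### Previous results

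* For Hilbert spaces, Neumayer and Ullrich [1] proved $\Lambda_{m,n}\le N/k$ and showed that this constant is sharp.
* For all Banach spaces, $\Lambda_{n,n}\le n+1$; see [4, Thm. 29.7], [5, Thm. 4.1] and [6, Thm. 3.1].
* For all Banach spaces, $\Lambda_{2n,n}\le C\sqrt n$. This is due to Krieg, Pozharska, M. Ullrich and T. Ullrich [3, Thm. 20] for sampling, and to Neumayer, Pozharska and Ullrich [2, Thm. 2.6] for subsets. Besov spaces with integrability $p=1$ show that the order is sharp, and that polynomial oversampling does not give a constant in general [3, Sec. 5.3], [2, Sec. 1].
* In $L_p$, Wojtaszczyk [6] and Nguyen [7] showed that polynomial decay rates of $d_n$ pass to the greedy algorithm with a loss of $n^{|1/2-1/p|}$, up to logarithms. These results assume a decay rate and do not bound $\tau_m$ by a single width $d_n$. The same exponent occurs in entrywise $\ell_p$ column subset selection [9], where errors are summed over the columns rather than maximized.

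### New results

For $1\le p\le\infty$ put $\theta=|1/2-1/p|$. Put $\kappa_k=k^k/(k-1)^{k-1}$, with $\kappa_1=1$. Then $\kappa_k\le ek$.

**Theorem 1.** *If $X$ is a quotient of a closed subspace of some $L_p(\mu)$, then $\Lambda_{m,n}(X)\le \frac Nk\,\kappa_k^{\theta}$. In particular, every function space $F$ isometric to such an $X$ satisfies*
$$
g_m(F)\le\frac{m+1}{m-n+1}\,\bigl(e(m-n+1)\bigr)^{|1/2-1/p|}\,c_n(F).
$$
*Conversely, for every $b\ge1$ there is $c(b)>0$ such that every infinite-dimensional $L_p(\mu)$ satisfies*
$$
\Lambda_{m,n}(L_p(\mu))\ge c(b)\,\frac Nk\,k^{\theta}\qquad(n\le m\le bn).
$$

For $p=2$ this is the inequality of [1], with its sharp constant. For $m=n$ it gives the classical factor $n+1$. For $m=2n-1$ it gives
$$
g_{2n-1}(F)\le 2(en)^{|1/2-1/p|}c_n(F),
$$
which improves the factor $\sqrt n$ of [2, 3] by a power of $n$ for all $1<p<\infty$. The theorem covers, for example, weighted Sobolev spaces of integer order, Bergman spaces, and their restrictions to subsets, whenever point evaluations are uniformly bounded.

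For general spaces we use the *Grothendieck numbers*
$$
\Gamma_j(X)=\sup\bigl\{|\det(\phi_i(x_l))_{i,l\le j}|^{1/j}:\ x_l\in B_X,\ \phi_i\in B_{X^*}\bigr\}.
$$
Hadamard's inequality gives $\Gamma_j(X)\le\sqrt j$, and Goldstine's theorem gives $\Gamma_j(X^*)=\Gamma_j(X)$.

**Theorem 2.** *For every nonempty bounded subset $A$ of a Banach space $X$,*
$$
\prod_{l=n}^m\tau_l(A)\le\binom Nk\bigl(\Gamma_k(X)\,d_n(A)\bigr)^k. \tag{1}
$$
*If $X$ is a Hilbert space, then*
$$
\prod_{l=n}^m\tau_l(A)\le\binom Nk^{1/2}\Bigl(\frac Nk\Bigr)^{k/2}d_n(A)^k. \tag{2}
$$
*The same inequalities hold for $g_l(F)$ and $c_n(F)$, with $X=F$. In particular, $\Lambda_{m,n}(X)\le e\,\frac Nk\,\Gamma_k(X)$.*

Multiplying the bounds of [1] for $l=n,\dots,m$ gives the constant $\binom Nk$. The constant in (2) is strictly smaller for every $k\ge2$.

A Banach space is *weak Hilbert* if every finite-dimensional subspace contains a subspace of proportional dimension that is uniformly isomorphic to a Hilbert space and uniformly complemented in the whole space. Pisier proved that this is equivalent to $\sup_j\Gamma_j(X)<\infty$; see [10] and [11, Ch. 15]. The class includes the 2-convexified Tsirelson space, which contains no copy of $\ell_2$ [11, Ch. 13].

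**Theorem 3.** *Let $X$ be infinite-dimensional, let $b>1$, and put $\bar\Gamma_n=\max_{j\le n}\Gamma_j(X)$. With positive constants depending only on $b$,*
$$
c(b)\,\bar\Gamma_n^{1/2}\le\max_{1\le l\le n}\Lambda_{\lceil bl\rceil,l}(X)\le C(b)\,\bar\Gamma_n. \tag{3}
$$
*Moreover, the following are equivalent:*

1. *$X$ is a weak Hilbert space.*
2. *There is $C$ such that $\Lambda_{m,n}(X)\le C\frac{m+1}{m-n+1}$ for all $m\ge n\ge1$.*
3. *There is $b>1$ such that $\sup_n\Lambda_{\lceil bn\rceil,n}(X)<\infty$.*

**Theorem 4.** *Let $1\le p\le\infty$ with $p\ne2$. There are $c,K>0$, depending only on $p$, such that every infinite-dimensional $L_p(\mu)$ satisfies*
$$
\Lambda_{m,n}(L_p(\mu))\ge\frac12\exp\Bigl(c\,\frac{(\log n)^{K+1}}{(\log m)^{K}}\Bigr)\qquad(m\ge n\ge2).
$$

Thus for $m\le n^a$ the loss is at least $\frac12n^{c/a^K}$. It remains a power of $n$, however close $p$ is to $2$ and however large $a$ is.

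### Methods and related ideas

The proof in [1] maximizes a Gram determinant. We use a determinant that mixes coordinates in a good approximating space with norming functionals. We then follow it along an arbitrarily long sequence of point exchanges. Its growth is controlled by a multilinear form, which can be interpolated.

Triangular systems of norming functionals were used for greedy algorithms in [8]. Theorems 3 and 4 are inspired by results on the uniform approximation property, due to Johnson and Pisier [12] and Bourgain [13] respectively. The idea of working on the Cantor group in Section 7 is Bourgain's. We do not use their theorems. We have not been able to consult the recent preprint [16] on the related problem of skeleton approximation.

We do not close the gap between the two sides of (3), and we do not determine the exact order of $\Lambda_{m,n}(L_p)$ when $m/n\to\infty$.

## 2. Duality

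The following standard fact is the Banach space form of the transference principle in [2].

**Lemma 5.** *Let $F$ be a function space and $A=\{\delta_x:x\in D\}\subset F^*$. Then $g_m(F)=\tau_m(A)$ and $c_n(F)=d_n(A)$. Hence $S_{m,n}(X)\le R_{m,n}(X^*)$.*

*Proof.* Suppose the measured functionals span the finite-dimensional space $V\subset F^*$. By Hahn–Banach,
$$
\operatorname{dist}(\delta_x,V)=\sup\{|f(x)|:\ f\in B_F,\ \lambda(f)=0\text{ for all }\lambda\in V\}.
$$
No method distinguishes such an $f$ from $-f$. So every method has error at least $\sup_x\operatorname{dist}(\delta_x,V)$.

Conversely, choose a basis $(\lambda_i)$ of $V$ among the measured functionals. Let $\sum_iu_i(x)\lambda_i$ be a best approximation to $\delta_x$ from $V$. The functions $u_i$ are bounded because $A$ is bounded. The linear method $f\mapsto\sum_i\lambda_i(f)u_i$ has error $\sup_x\operatorname{dist}(\delta_x,V)$. Taking infima proves both identities. ∎

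## 3. Mixed determinants and the proof of Theorem 2

We use alternating forms with the convention
$$
(\phi_1\wedge\dots\wedge\phi_j)(x_1,\dots,x_j)=\det(\phi_i(x_l)).
$$
Forms of degree $0$ are scalars. We write $\iota_x\omega=\omega(x,\cdot,\dots,\cdot)$ and $\|\omega\|=\sup_{x_i\in B_X}|\omega(x_1,\dots,x_j)|$.

Fix a nonempty bounded set $A\subset X$ and $\eta>d_n(A)$. There are a subspace $V$ with $\dim V\le n$ and decompositions
$$
a=v(a)+r(a),\qquad v(a)\in V,\qquad\|r(a)\|\le\eta\qquad(a\in A).
$$
We may assume that the vectors $v(a)$ span $V$. We may also assume $\dim V=n$. Indeed, if $\dim V=n'<n$, the arguments below apply with $n'\ge0$ in place of $n$ and with the same $k$ and $\eta$. They then give stronger estimates, because $\tau_l$ is nonincreasing in $l$ and the constants increase with $n$.

Let $\nu$ be a nonzero alternating $n$-form on $V$. Then
$$
\Delta=\sup_{a_i\in A}|\nu(v(a_1),\dots,v(a_n))|\in(0,\infty).
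$$
Regard forms on $X$ and on $V$ as forms on the external direct sum $X\oplus V$. For a bounded $j$-form $\omega$ on $X$ and $\mathbf a=(a_1,\dots,a_{n+j})\in A^{n+j}$, define
$$
[\omega;\mathbf a]=(\omega\wedge\nu)\bigl((r(a_1),v(a_1)),\dots,(r(a_{n+j}),v(a_{n+j}))\bigr).
$$

**Lemma 6.**

(a) $|[\omega;\mathbf a]|\le\binom{n+j}{j}\Delta\,\eta^j\|\omega\|$.

(b) *If $\phi\in X^*$ vanishes on all entries of $\mathbf a$, and $a_0\in A$, then*
$$
[\phi\wedge\omega;(a_0,\mathbf a)]=\phi(a_0)\,[\omega;\mathbf a].
$$

(c) *If $j\ge1$ and $\mathbf a^{(i)}$ is $\mathbf a$ with its $i$th entry deleted, then*
$$
j\,[\omega;\mathbf a]=\sum_{i=1}^{n+j}(-1)^{i-1}\,[\iota_{r(a_i)}\omega;\mathbf a^{(i)}].
$$

*Proof.* Part (a) follows from the Laplace expansion of $\omega\wedge\nu$.

For (b), the 1-forms $(r,v)\mapsto\phi(r)$ and $(r,v)\mapsto\phi(r+v)$ differ by a 1-form on $V$. The wedge product of that form with $\nu$ is zero. We may therefore use the second 1-form in $\phi\wedge\omega\wedge\nu$. Its values on the arguments are $\phi(a_0),0,\dots,0$, and expanding gives (b).

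For (c), replace every $r(a_i)$ by $s\,r(a_i)$, keeping $v(a_i)$ fixed. This multiplies $[\omega;\mathbf a]$ by $s^j$. Differentiate at $s=1$, using multilinearity and $\iota_{(r,0)}(\omega\wedge\nu)=(\iota_r\omega)\wedge\nu$. ∎

Suppose $0<t<\tau_{n+j}(A)$. Some $a_0\in A$ has distance greater than $t$ from the span of $\mathbf a$. By Hahn–Banach and (b), there is $\phi\in B_{X^*}$ with
$$
|[\phi\wedge\omega;(a_0,\mathbf a)]|\ge t\,|[\omega;\mathbf a]|. \tag{4}
$$
We call this step an *insertion*.

**Proof of Theorem 2.** We may assume $\tau_m(A)>0$. Fix $0<\varepsilon<1$ and start from an $n$-tuple $\mathbf a'$ with $|[1;\mathbf a']|\ge(1-\varepsilon)\Delta$. After $k$ insertions we have $\mathbf a\in A^N$ and $\omega=\phi_k\wedge\dots\wedge\phi_1$ such that
$$
|[\omega;\mathbf a]|\ge(1-\varepsilon)^{k+1}\Delta\prod_{l=n}^m\tau_l(A).
$$
Since $\|\omega\|\le\Gamma_k(X)^k$, Lemma 6(a) gives (1) as $\varepsilon\to0$ and $\eta\to d_n(A)$.

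In a Hilbert space, let each $\phi_l$ be given by the normalized component of the inserted point orthogonal to the previous points. Then the $\phi_l$ are orthonormal. We have $|[\omega;\mathbf a]|=|\det(B\,|\,C)|$. Here $B=(\phi_l(r(a_i)))_{i,l}$ is $N\times k$, and the rows of $C$ are the coordinates of the $v(a_i)$ in a basis on which $\nu$ equals $1$.

Bessel's inequality gives $\operatorname{tr}B^*B\le N\eta^2$. Fischer's inequality, the AM–GM inequality and the Cauchy–Binet formula now give
$$
|\det(B\,|\,C)|^2\le\det(B^*B)\det(C^*C)\le\Bigl(\frac{N\eta^2}{k}\Bigr)^k\binom Nn\Delta^2 .
$$
This proves (2).

The statements for function spaces follow from Lemma 5 and $\Gamma_k(F^*)=\Gamma_k(F)$. The last assertion follows from $\tau_m^k\le\prod_{l=n}^m\tau_l$ and $\binom Nk\le(eN/k)^k$. ∎

## 4. The upper bound in Theorem 1

Fix $k$. Given vectors $x_1,\dots,x_T,y_1,\dots,y_{k-1}$ and functionals $\phi_1,\dots,\phi_T,\psi_1,\dots,\psi_{k-1}$, put
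$$
\omega_0=\psi_1\wedge\dots\wedge\psi_{k-1},\qquad
\omega_l=\iota_{x_l}(\phi_l\wedge\omega_{l-1}),\qquad
W_T=\omega_T(y_1,\dots,y_{k-1}). \tag{5}
$$
The scalar $W_T$ is linear in each vector and in each functional. By the rule $\iota_x(\phi\wedge\omega)=\phi(x)\omega-\phi\wedge\iota_x\omega$, it is a universal polynomial in the values of the functionals on the vectors. Let $M_T(X)$ be the supremum of $|W_T|$ when all vectors and functionals have norm at most $1$.

**Lemma 7.** *If $M_T(X)\le C\rho^T$ for all $T$, with $C$ independent of $T$, then $R_{m,n}(X)\le\frac Nk\rho$.*

*Proof.* Use the setting of Section 3, and let $0<t<\tau_m(A)$. Start from an $n$-tuple with nonzero bracket and make $k-1$ insertions. This gives $\mathbf a_0\in A^m$ and a form $\omega_0$ as in (5), with $\psi_i\in B_{X^*}$ and $[\omega_0;\mathbf a_0]\ne0$.

Given $\omega_{l-1}$ and $\mathbf a_{l-1}\in A^m$, make one insertion. This produces the $k$-form $\phi_l\wedge\omega_{l-1}$ and an $N$-tuple. In Lemma 6(c), one of the $N$ summands has modulus at least $k/N$ times the modulus of their bracket. Delete the corresponding point $a$ to obtain $\mathbf a_l\in A^m$, and put $x_l=r(a)/\eta\in B_X$. With $\omega_l$ as in (5),
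$$
|[\omega_l;\mathbf a_l]|\ge\frac{kt}{N\eta}\,|[\omega_{l-1};\mathbf a_{l-1}]|.
$$
Iterating and applying Lemma 6(a), we get
$$
\Bigl(\frac{kt}{N\eta}\Bigr)^T|[\omega_0;\mathbf a_0]|\le\binom m{k-1}\Delta\,\eta^{k-1}C\rho^T .
$$
Take $T$th roots and let $T\to\infty$. This gives $t\le\frac Nk\rho\eta$. Finally let $t\to\tau_m(A)$ and $\eta\to d_n(A)$. ∎

**Lemma 8.** *Every Banach space satisfies $M_T(X)\le(k^k\kappa_k^T)^{1/2}$. Every Hilbert space satisfies $M_T(X)\le1$.*

*Proof.* Say that a $j$-form has *size at most $s$* if it equals $c\,\zeta_1\wedge\dots\wedge\zeta_j$, where
$$
|c|\le s,\qquad\sum_i|\zeta_i(x)|^2\le\|x\|^2\quad\text{for all }x\in X. \tag{6}
$$

Contraction with $x\in B_X$ does not increase size. To see this, apply a unitary matrix (orthogonal in the real case) to $(\zeta_1,\dots,\zeta_j)$ so that $\zeta_i(x)=0$ for $i\ge2$. This preserves (6) and $|c|$. The contraction then equals $c\,\zeta_1(x)\,\zeta_2\wedge\dots\wedge\zeta_j$, and $|\zeta_1(x)|\le1$. By repeated contraction, a form of size at most $s$ has norm at most $s$.

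Wedging a $(k-1)$-form with $\phi\in B_{X^*}$ multiplies its size by at most $\sqrt{\kappa_k}$. Indeed, the functionals
$$
\frac{\phi}{\sqrt k},\quad\sqrt{\frac{k-1}k}\,\zeta_1,\ \dots,\ \sqrt{\frac{k-1}k}\,\zeta_{k-1}
$$
again satisfy the inequality in (6). Also, $\omega_0$ has size at most $k^{k/2}$, as one sees by dividing each $\psi_i$ by $\sqrt k$. This proves the first claim.

In a Hilbert space, Gram–Schmidt shows that a wedge product of functionals of norm at most $1$ is either zero or $c$ times a wedge product of orthonormal functionals, with $|c|\le1$. So $\omega_0$ has size at most $1$, and wedging with $\phi\in B_{X^*}$ does not increase size. This proves the second claim. ∎

**Proof of the upper bound.** For $p\in\{1,2,\infty\}$, combine Lemmas 5, 7 and 8.

For the remaining $p$ we use the multilinear Riesz–Thorin theorem [15, Thms. 4.4.1 and 5.1.1]. It says that a multilinear form on complex simple functions, with bounds $C_0$ and $C_1$ for two tuples of Lebesgue exponents, has bound $C_0^{1-\vartheta}C_1^\vartheta$ when the reciprocal exponents are interpolated with parameter $\vartheta$.

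Let $p_1=1$ if $p<2$, and $p_1=\infty$ if $p>2$. Then
$$
\frac1p=\frac{1-2\theta}{2}+\frac{2\theta}{p_1},
$$
and the same relation holds for the conjugate exponents. View $W_T$ as a multilinear form in functions, with the bilinear pairing $\phi(x)=\int\phi x\,d\mu$. Lemma 8, interpolation with $\vartheta=2\theta$, and density of simple functions give
$$
M_T(L_p(\mu))\le k^{k\theta}\,(\kappa_k^\theta)^T .
$$
The real case follows by restriction to real functions.

Since $W_T$ depends only on the pairings, $M_T$ does not increase on passing to subspaces (extend the functionals) or to quotients (lift the vectors). Lemma 7 therefore gives $R_{m,n}(X)\le\frac Nk\kappa_k^\theta$.

Finally, if $X=Y/Z$ with $Z\subset Y\subset L_p$, then $X^*=Z^\perp/Y^\perp$ is a quotient of a subspace of $L_{p'}$. The exponents $p$ and $p'$ have the same $\theta$, so Lemma 5 gives the bound for $S_{m,n}(X)$. ∎

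## 5. Lower bounds from matrices

For a square matrix $E$, define
$$
\gamma_X(E)=\inf\Bigl\{\max_i\|\phi_i\|\,\max_j\|x_j\|:\ E_{ij}=\phi_i(x_j),\ x_j\in X,\ \phi_i\in X^*\Bigr\}.
$$
If $Y\subset X$, then $\gamma_X\le\gamma_Y$ by Hahn–Banach. If $Y$ is finite-dimensional, then $\gamma_Y(E^{\mathsf T})=\gamma_{Y^*}(E)$.

**Lemma 9.** *Let $X$ be infinite-dimensional, and let $E$ be an $N\times N$ matrix with $\operatorname{rank}(I-E)\le n$. Then $\Lambda_{m,n}(X)\ge1/\gamma_X(E)$.*

*Proof.* Write $E_{ij}=\phi_i(x_j)$ with $\|x_j\|<\alpha$ and $\|\phi_i\|<\beta$. Put $Z=I-E$.

The annihilator of the $x_j$ is infinite-dimensional. By adding small elements of it to the $\phi_i$, we may assume that the $\phi_i$ are linearly independent. In the same way we then make the $x_j$ linearly independent. Neither step changes $E$. Choose $y_j\in X$ and $\zeta_i\in X^*$ with $\phi_i(y_j)=\zeta_i(x_j)=\delta_{ij}$.

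*Subsets.* Put $a_j=x_j+\sum_iZ_{ij}y_i$ and $A=\{a_1,\dots,a_N\}$. The added vectors span a space of dimension at most $n$, so $d_n(A)\le\alpha$. Also $\phi_i(a_j)=\delta_{ij}$. Any $m$ elements of $A$ omit some $a_j$, so $\tau_m(A)\ge1/\beta$. Hence $R_{m,n}(X)\ge1/(\alpha\beta)$.

*Sampling.* Put $\lambda_i=\phi_i+\sum_jZ_{ij}\zeta_j$, so that $\lambda_i(x_j)=\delta_{ij}$. Let
$$
D=\{\lambda_1,\dots,\lambda_N\}\cup\{\lambda\in X^*:\ \|\lambda\|\le\beta,\ \lambda(x_j)=0\text{ for all }j\}.
$$
This set is bounded and separates the points of $X$. It therefore realizes $X$ as a function space $F$ on $D$. By Lemma 5, $c_n(F)=d_n(D)\le\beta$. Any $m$ points of $D$ omit some $\lambda_j$, and then they all annihilate $x_j$. So $g_m(F)=\tau_m(D)\ge1/\alpha$, and $S_{m,n}(X)\ge1/(\alpha\beta)$. ∎

Taking $E=I$ and an Auerbach basis of an $N$-dimensional subspace shows that $\Lambda_{m,n}(X)\ge1$.

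**Lemma 10.** *Let $x_1,\dots,x_M\in B_Y$ and $t>0$. Suppose $\|\sum_j\xi_jx_j\|\ge t\|\xi\|_2$ for all $\xi$ in a subspace $H\subset\mathbb K^M$. Then some $M\times M$ matrix $E$ satisfies $\operatorname{rank}(I-E)\le\operatorname{codim}H$ and $\gamma_Y(E)\le1/t$.*

*Proof.* The functional $\sum_j\xi_jx_j\mapsto\xi_i$, for $\xi\in H$, is well defined and has norm at most $1/t$. Extend it to $\phi_i\in Y^*$ with the same norm. Then $E=(\phi_i(x_j))$ satisfies $E\xi=\xi$ on $H$. ∎

**Proof of the lower bound in Theorem 1.** We use Kashin's theorem [14], [11, Ch. 6]: for $0<\varepsilon<1$ there is $c_\varepsilon>0$ such that, whenever $k\le(1-\varepsilon)M$, some $k$-dimensional subspace $H\subset\mathbb R^M$ satisfies $\|\xi\|_1\ge c_\varepsilon\sqrt M\|\xi\|_2$ for all $\xi\in H$.

Let $M=\min(N,2k)$. Since $N\le(b+1)n$, we have $M-k=\min(n,k)\ge M/(b+1)$. So Kashin's theorem applies with $\varepsilon=1/(b+1)$.

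For $p\le2$, Hölder's inequality gives $\|\xi\|_p\ge c_\varepsilon M^\theta\|\xi\|_2$ on $H$. Lemma 10 yields a real matrix $E$ with
$$
\dim\ker(I-E)\ge k,\qquad\gamma_{\ell_p^M}(E)\le c_\varepsilon^{-1}k^{-\theta}.
$$
For $p>2$, take the transpose of the matrix obtained for $p'$. A real factorization through $\ell_p^M$ is also a complex one, with the same norms.

Let $s=\lfloor N/M\rfloor\ge N/(4k)$, and let $J_s$ be the $s\times s$ matrix of ones. Pad $E\otimes s^{-1}J_s$ with zeros to obtain an $N\times N$ matrix $E'$. It fixes $(\xi\otimes\mathbf 1,0)$ whenever $E\xi=\xi$, so $\operatorname{rank}(I-E')\le N-k=n$. Repeating vectors and functionals shows that $\gamma_{\ell_p^M}(E')\le\gamma_{\ell_p^M}(E)/s$.

Since $L_p(\mu)$ contains $\ell_p^M$ isometrically, Lemma 9 gives $\Lambda_{m,n}(L_p(\mu))\ge\frac{c_\varepsilon}4\frac Nk\,k^\theta$. ∎

## 6. Proof of Theorem 3

By Pisier's characterization of weak Hilbert spaces and Theorem 2, statement 1 implies statement 2. Statement 2 clearly implies statement 3. The lower bound in (3) shows that statement 3 implies statement 1. It remains to prove (3).

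For the upper bound, apply Theorem 2 with $l$ in place of $n$ and with $m=\min(\lceil bl\rceil,2l-1)$. Then $\min(b-1,1)\,l\le k\le l$, so $N/k$ is bounded in terms of $b$, and $\Gamma_k(X)\le\bar\Gamma_n$.

For the lower bound we use Pisier's theorem on regular ellipsoids [11, Thm. 7.13, with exponent $1$], in the following form.

> There is an absolute constant $C_0$ with this property. For every real or complex normed space $Y$ of dimension $M$ there is an isomorphism $w:\ell_2^M\to Y$ such that, for each $1\le r\le M$, there are subspaces $Y_0\subset Y$ and $Y_1\subset Y^*$ of codimension less than $r$ with
> $$\|w^{-1}y\|_2\le C_0\frac Mr\|y\|\quad(y\in Y_0),\qquad\|w^*\psi\|_2\le C_0\frac Mr\|\psi\|\quad(\psi\in Y_1).$$

Here $w^*$ is the Banach space adjoint, and $\ell_2^M$ is paired with itself bilinearly.

Choose $M\le n$ with $\Gamma_M(X)=\bar\Gamma_n=:\Gamma$. Since $\Gamma\le\sqrt M$ and all constants $\Lambda$ are at least $1$, we may assume that $M$ is large in terms of $b$. Put
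$$
h=\lfloor M/4\rfloor,\qquad r=\Bigl\lfloor\frac{h-1}{2b}\Bigr\rfloor,\qquad l=2r.
$$
Then $M/(16b)\le r\le h$, $\ 1\le l\le n$, and $\lceil bl\rceil\le h-1$.

**Step 1: many large singular values.** Choose $x_j\in B_X$ and $\phi_i\in B_{X^*}$ such that $G=(\phi_i(x_j))_{i,j\le M}$ satisfies $|\det G|\ge\Gamma^M/2$. Let $s_1\ge\dots\ge s_M$ be its singular values.

The matrix of all $2h\times2h$ minors of $G$ has operator norm $s_1\cdots s_{2h}$. It has at most $2^M$ rows and columns, and its entries have modulus at most $\Gamma^{2h}$. Hence $s_1\cdots s_{2h}\le2^M\Gamma^{2h}$, and
$$
s_{2h}^{M-2h}\ge s_{2h+1}\cdots s_M\ge2^{-M-1}\Gamma^{M-2h}.
$$
Since $M-2h\ge M/2$, it follows that $s_{2h}\ge\Gamma/8$.

**Step 2: splitting between the space and its dual.** The space $Y=\operatorname{span}\{x_j\}$ has dimension $M$. Take $w,Y_0,Y_1$ from Pisier's theorem. Let $Q$ have columns $w^{-1}x_j$, and let $P$ have columns $w^*(\phi_i|_Y)$. Then $G=P^{\mathsf T}Q$, so
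$$
s_h(P)\,s_h(Q)\ge s_{2h-1}(G)\ge\Gamma/8.
$$
At least one of $s_h(P)$ and $s_h(Q)$ is therefore at least $\sqrt{\Gamma/8}$. Suppose first that this holds for $Q$.

**Step 3: selecting columns.** The singular value decomposition gives an $h\times M$ matrix $\Pi$ with orthonormal rows such that $\|Q\xi\|_2\ge\sqrt{\Gamma/8}\,\|\Pi\xi\|_2$ for all $\xi$. By Cauchy–Binet, some set $J$ of $h$ columns satisfies $|\det\Pi_J|\ge2^{-M/2}$.

All singular values of $\Pi_J$ are at most $1$, so $s_{h-r+1}(\Pi_J)\ge2^{-M/(2r)}$. Thus $\|\Pi_J\xi\|_2\ge2^{-M/(2r)}\|\xi\|_2$ on a subspace of $\mathbb K^J$ of codimension less than $r$. Impose in addition the condition $\sum_{j\in J}\xi_jx_j\in Y_0$. On the resulting subspace, which has codimension at most $l$,
$$
\Bigl\|\sum_{j\in J}\xi_jx_j\Bigr\|\ge\frac r{C_0M}\,2^{-M/(2r)}\sqrt{\Gamma/8}\;\|\xi\|_2\ge c(b)\sqrt\Gamma\,\|\xi\|_2 .
$$
Lemma 10 gives an $h\times h$ matrix $E$ with $\operatorname{rank}(I-E)\le l$ and $\gamma_Y(E)\le(c(b)\sqrt\Gamma)^{-1}$.

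If instead $s_h(P)\ge\sqrt{\Gamma/8}$, apply Step 3 in $Y^*$ to the vectors $\phi_i|_Y$, using $P$ and $Y_1$. The transpose of the resulting matrix has the same two properties.

In both cases Lemma 9 gives
$$
\Lambda_{\lceil bl\rceil,l}(X)\ge\Lambda_{h-1,l}(X)\ge c(b)\sqrt\Gamma.\qquad∎
$$

## 7. Proof of Theorem 4

We construct a matrix for Lemma 9 that factors through a finite-dimensional $\ell_p$ space. By transposition it suffices to treat $1\le p<2$.

Let $\gamma(E)$ be the infimum of $\gamma_Y(E)$ over all finite-dimensional complex spaces $Y=\ell_p^M$. This is a norm. It is homogeneous and dominates the modulus of every entry. For the triangle inequality, scale each factorization of cost $t$ so that $\|x_j\|\le t^{1/p}$ and $\|\phi_i\|\le t^{1/p'}$, and take direct sums. Tensor products of factorizations give $\gamma(E\otimes E')\le\gamma(E)\gamma(E')$.

**Step 1: a complex domain.** Put
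$$
U_z=\begin{pmatrix}1&z\\z&1\end{pmatrix}.
$$
The matrices $U_{\pm1}$ have rank one and satisfy $\gamma(U_{\pm1})\le1$. Choose $s>t>0$ with $s^p+t^p=1$, and let
$$
x_1=(s,\mathrm it),\quad x_2=(\mathrm it,s),\quad
\phi_1=(s^{p-1},-\mathrm it^{p-1}),\quad\phi_2=(-\mathrm it^{p-1},s^{p-1}).
$$
These are unit vectors of $\ell_p^2$ and $\ell_{p'}^2$ respectively. Their bilinear pairings form the matrix $U_{\mathrm i\sigma}$, where $\sigma=s^{p-1}t-t^{p-1}s$. We have $\sigma\ne0$ because $p\ne2$.

By conjugation and convexity, $\gamma(U_z)\le1$ on the rhombus with vertices $\pm1$ and $\pm\mathrm i\sigma$. The point $-1/2$ is interior to this rhombus. So there is $\beta\in(0,\pi/2)$, depending only on $p$, such that
$$
\gamma(U_{1-u})\le1\quad\text{on}\quad\Sigma=\{u:\ |u|\le3/2,\ |\arg u|\le\beta\}. \tag{7}
$$

**Step 2: a space of matrices of low rank.** Put
$$
d=\lceil\log_2(m+1)\rceil,\qquad\alpha=\Bigl(\frac{\log n}{2d}\Bigr)^2 .
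$$
Then $d\le3\log m$ and $0<\alpha\le1/4$. Since $U_{1-u}=(1-\frac u2)U_1+\frac u2U_{-1}$, we have
$$
U_{1-u}^{\otimes d}=\sum_{J\subset\{1,\dots,d\}}\Bigl(\frac u2\Bigr)^{|J|}\Bigl(1-\frac u2\Bigr)^{d-|J|}B_J, \tag{8}
$$
where $B_J$ is the tensor product with factor $U_{-1}$ in the positions of $J$ and $U_1$ elsewhere. Each $B_J$ is real, has rank one, and satisfies $\gamma(B_J)\le1$.

Let $\mathcal L$ be the complex span of the $B_J$ with $|J|\le\alpha d$. Every matrix in $\mathcal L$ has rank at most
$$
\sum_{j\le\alpha d}\binom dj\le\alpha^{-\alpha d}(1+\alpha)^d\le(e/\alpha)^{\alpha d}\le e^{2\sqrt\alpha\,d}=n .
$$

**Step 3: the identity is close to $\mathcal L$.** Let $\delta$ be the $\gamma$-distance from $I$ to $\mathcal L$. By Hahn–Banach there is a linear functional $\Phi$ of norm at most $1$ that vanishes on $\mathcal L$ and satisfies $\Phi(I)=\delta$. Consider the polynomial
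$$
f(u)=\Phi\bigl(U_{1-u}^{\otimes d}\bigr).
$$
It satisfies $f(1)=\delta$, and $|f|\le1$ on $\Sigma$ by (7). For $|u|\le r:=\alpha/4$, formula (8) gives
$$
|f(u)|\le\sum_{j>\alpha d}\binom dj\Bigl|\frac u2\Bigr|^j\Bigl|1-\frac u2\Bigr|^{d-j}
\le e^{-\alpha d}\Bigl(1+\frac{(1+e)|u|}2\Bigr)^d\le e^{-\alpha d/2}.
$$

Put $q=\pi/(2\beta)$ and $g(u)=u^{-q}-(2/3)^{2q}u^q$ on $\Sigma\cap\{|u|\ge r\}$. Then
$$
\operatorname{Re}g(u)=\bigl(|u|^{-q}-(2/3)^{2q}|u|^q\bigr)\cos(q\arg u).
$$
This vanishes on the two rays and on the outer arc, and it is at most $r^{-q}$ on the inner arc. So the holomorphic function $f(u)\exp\bigl(\tfrac12\alpha d\,r^qg(u)\bigr)$ has modulus at most $1$ on the whole boundary. The maximum principle at $u=1$ gives
$$
\delta\le\exp\bigl(-c'\alpha^{q+1}d\bigr),\qquad c'=\tfrac12\,4^{-q}\bigl(1-(2/3)^{2q}\bigr)>0 .
$$

**Step 4: conclusion.** Choose a $2^d\times2^d$ matrix $E$ with $I-E\in\mathcal L$ and $\gamma(E)=\delta$.

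For real scalars, replace $E$ by $\operatorname{Re}E$. We still have $I-\operatorname{Re}E\in\mathcal L$, because the $B_J$ are real. The identity
$$
\operatorname{Re}(\phi(x))=(\operatorname{Re}\phi)(\operatorname{Re}x)-(\operatorname{Im}\phi)(\operatorname{Im}x)
$$
and the triangle inequality show that the real factorization norm of $\operatorname{Re}E$ is at most $2\delta$.

Since $2^d-1\ge m$, Lemma 9 gives, for either scalar field,
$$
\Lambda_{m,n}(L_p(\mu))\ge\Lambda_{2^d-1,n}(L_p(\mu))\ge\frac12\exp\Bigl(c'\,\frac{(\log n)^{2q+2}}{2^{2q+2}\,d^{\,2q+1}}\Bigr).
$$
As $d\le3\log m$, this proves the theorem with $K=2q+1$. ∎
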